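\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{thm}{Theorem}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\F{{\mathcal F}}
\def\B{{\mathcal B}}
\def\ch{{\rm ch}}
\def\g{\gamma}
\def\G{\Gamma}
\def\Om{\Omega_X}
\def\fd{\longrightarrow}

\begin{document}

\title[Bridgeland stability of the cotangent bundle]{Bridgeland stability of the cotangent bundle\\ of canonically polarized surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective surface with ample canonical class $K$. Collins, Lo, Shi and Yau asked for which $t>0$ the cotangent bundle of $X$ is Bridgeland stable with respect to $tK$, and gave sufficient conditions which grow with the Chern numbers of $X$. We give a necessary and sufficient condition, valid for all $t$ above an explicit number smaller than $9$: the only possible obstruction is a single holomorphic foliation. In particular the cotangent bundle is stable for all $t>0$ on every ball quotient, and semistable for $t^2>7/3$ on every such surface with $c_1^2\geq 2c_2$.
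\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface whose canonical class $K$ is ample. It carries a K\"ahler-Einstein metric \cite{Au,Ya}, and its cotangent bundle $\Om$ is therefore polystable with respect to $K$. Slope stability is the limit, for $t$ large, of a family of finer notions. For each $t>0$, Bridgeland \cite{Br} and Arcara and Bertram \cite{AB} constructed a stability condition $\sigma_t$ on the derived category of $X$, with central charge
$$
Z_t(E)=-\int_X e^{-itK}\,\ch(E).
$$
These conditions are expected to be related to the deformed Hermitian-Yang-Mills equation much as slope stability is related to the Hermitian-Einstein equation. With this in view, Collins, Lo, Shi and Yau asked the following \cite[Question 2]{CLSY}: {\em for which $t>0$ is $\Om$ stable with respect to $\sigma_t$?}

Assuming that $\Om$ is twisted Gieseker semistable, they proved that it is $\sigma_t$-semistable when
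$$
t^2>\frac{K^2-1}{4K^2}\,(4c_2-K^2-1)\ \mbox{ if } K^2\geq 2c_2,\qquad
t^2>c_2-\frac38\ \mbox{ if } K^2\leq 2c_2,
$$
where $c_2=c_2(X)$. They also obtained semistability for all $t>0$ on the ball quotients with $c_2=3$, that is, on the fake projective planes and the Cartwright-Steger surface, and for $t^2\geq 1/3$ on fake quadrics. Earlier, Reider \cite{Re} had found a region of the stability manifold in which the shifted tangent bundle is unstable, provided $K^2>2c_2$ and $H^1(X,T_X)\neq0$.

The two general bounds grow linearly with the Chern numbers. They deteriorate, for instance, along a tower of \'etale covers, although the local geometry of the K\"ahler-Einstein metric does not change. The purpose of this paper is to give an exact criterion, in a range of $t$ which involves the Chern numbers only through their ratio
$$
\g=\frac{c_2}{K^2}.
$$
The Miyaoka-Yau inequality says that $\g\geq 1/3$, with equality exactly for quotients of the unit ball \cite{Mi1,Ya}. We define $t_X\geq 0$ by
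$$
t_X^2=\begin{cases}
0 & \mbox{if } \g=1/3,\\
\max\{2\g-\frac34,\ \frac13\} & \mbox{if $\g>1/3$ and $\Om$ is nef},\\
\max\{2\g-\frac34,\ \frac73\} & \mbox{otherwise.}
\end{cases}
$$
Noether's inequality gives $c_2\leq 5K^2+36$, and $K^2+c_2$ is divisible by $12$. Hence $\g\leq 35$, and {\em $t_X<9$ for every $X$}.

\begin{thm}
Let $X$ be a smooth complex projective surface with ample canonical class $K$, and let $t>t_X$. Then $\Om$ is $\sigma_t$-semistable if and only if every invertible subsheaf $L\subset\Om$ with $K\cdot L>0$ satisfies
\begin{equation}\label{crit}
c_2(\Om\otimes L^{-1})\leq (t^2+\g)\,(K^2-2K\cdot L).
\end{equation}
It is $\sigma_t$-stable if and only if all these inequalities are strict. The subsheaves which violate \eqref{crit}, if any, all define the same foliation. In particular, $\Om$ is
\begin{enumerate}
\item stable for every $t>0$, if $X$ is a ball quotient;
\item semistable for $t^2>7/3$ if $K^2\geq 2c_2$, and stable in this range if $K^2>2c_2$;
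\item semistable for $t^2>5/4$, if it is nef;
\item stable for $t>t_X$, hence for $t\geq 9$, if $X$ has Picard number one.
\end{enumerate}
\end{thm}

When $L$ is saturated, the left-hand side of \eqref{crit} counts the singular points of the foliation with conormal bundle $L$, while $K^2-2K\cdot L$ measures how far $L$ is from destabilizing $\Om$ in the sense of slopes. This obstruction does occur. For each $b\geq 4$ we give a surface with $\g=(b+9)/2b$ whose cotangent bundle is $\sigma_t$-semistable exactly when
$$
t^2\geq \frac{9(b-1)}{2b}.
$$
The bounds of \cite{CLSY} increase as $\frac12-\g$ decreases, and it is left open there whether the true threshold behaves in the same way. In our examples it does the opposite.

The theorem settles the question for all ball quotients, and for every surface in the range $t>t_X$. It does not describe the bounded range $t\leq t_X$, in which the results of \cite{CLSY} are stronger for some surfaces with small $K^2$. We also do not know whether \eqref{crit} holds on all surfaces once $t$ exceeds an absolute constant. Outside the cases listed above, we prove this only for foliations given by fibrations with reduced fibres.

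The proof consists in showing that no subobject of rank at least two is needed to destabilize $\Om$. Section~\ref{numerical} recalls the definitions and reduces the problem to subobjects all of whose slopes are large. Section~\ref{torsion} bounds the second Chern character of a torsion quotient of $\Om$ from below. This bound is linear in the degree of the support, which is what makes the result independent of the size of $X$. In Section~\ref{proof} we attach to a subobject $A\to\Om$ a Higgs sheaf $A\oplus\O_X$, as in the proofs of the Miyaoka-Yau inequality by Simpson \cite{Si} and Langer \cite{La}. We show that it is semistable, using the semistability of $\Om$, and we combine its Bogomolov inequality with the bound of Section~\ref{torsion}.

\section{Bridgeland stability as a numerical inequality}\label{numerical}

For an object $E$ of the bounded derived category of $X$, we write $r(E)$ for its rank and set
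$$
d(E)=\frac{K\cdot c_1(E)}{K^2},\qquad h(E)=\frac{\ch_2(E)}{K^2}.
$$
The slope of a torsion-free sheaf is $\mu=d/r$. With this normalization $r(\Om)=2$, $d(\Om)=1$ and $h(\Om)=\frac12-\g$. We shall use three classical results.

\begin{thm}[Aubin, Yau, Kobayashi, L\"ubke; see \cite{Ko}]
The bundle $\Om$ is polystable with respect to $K$. In particular its nonzero subsheaves have slope at most $1/2$.
\end{thm}

\begin{thm}[Bogomolov \cite{Bo}]
An invertible subsheaf $L\subset\Om$ is never big. In particular, $L^2\leq 0$ if $K\cdot L>0$.
\end{thm}

Recall that a Higgs sheaf is a torsion-free sheaf $E$ with a morphism $\theta:E\to E\otimes\Om$ such that $\theta\wedge\theta=0$. It is semistable if $\mu(G)\leq\mu(E)$ for every nonzero subsheaf $G$ with $\theta(G)\subset G\otimes\Om$.

\begin{thm}[Bogomolov \cite{Bo} for $\theta=0$, Simpson \cite{Si}, Langer \cite{La}]
A semistable Higgs sheaf $(E,\theta)$ on $X$ satisfies $2r(E)\,\ch_2(E)\leq c_1(E)^2$.
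\end{thm}

By the Hodge index theorem, such a sheaf therefore satisfies
\begin{equation}\label{bog}
h(E)\leq \frac{d(E)^2}{2r(E)}.
\end{equation}

Let $\T$ be the category of coherent sheaves whose nonzero torsion-free quotients all have positive slope. Let $\F$ be the category of torsion-free sheaves whose nonzero subsheaves all have slope at most zero. The heart of $\sigma_t$ is the abelian category $\B$ of complexes $E$ with $H^{-1}(E)\in\F$, $H^0(E)\in\T$ and no other cohomology. It does not depend on $t$, it contains $\Om$, and $d\geq0$ on $\B$. A short exact sequence of sheaves belonging to $\T$ is exact in $\B$.

Let $0\to A\to\Om\to Q\to 0$ be exact in $\B$, with $A\neq 0$. Then $A$ is a sheaf in $\T$, and we have an exact sequence of sheaves
$$
0\fd H^{-1}(Q)\fd A\stackrel{\varphi}{\fd}\Om\fd H^0(Q)\fd 0 .
$$
It follows that
\begin{equation}\label{sub}
A \mbox{ is torsion-free},\qquad \ker\varphi\in\F,\qquad 0<d(A)\leq 1 .
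\end{equation}
The phase of $Z_t(A)$ is an increasing function of $\big(h(A)-\frac{t^2}{2}r(A)\big)/d(A)$. We are thus led to the additive function
$$
\Phi_t(E)=h(E)-\frac{t^2}{2}\,r(E)+\Big(t^2+\g-\frac12\Big)\,d(E),
$$
which vanishes on $\Om$. {\em The bundle $\Om$ is $\sigma_t$-semistable (resp. $\sigma_t$-stable) if and only if $\Phi_t(A)\leq 0$ (resp. $\Phi_t(A)<0$) for every nonzero proper subobject $A$ of $\Om$ in $\B$.}

An invertible subsheaf $L\subset\Om$ with $K\cdot L>0$ is such a subobject, because $L$ and $\Om/L$ belong to $\T$. Since $c_2(\Om\otimes L^{-1})=c_2-K\cdot L+L^2$, we find
\begin{align}
2K^2\,\Phi_t(L)&=c_2(\Om\otimes L^{-1})-(t^2+\g)(K^2-2K\cdot L)\label{line1}\\
&=L^2+(2\g-1)\,K\cdot L-t^2\,(K^2-2K\cdot L).\label{line2}
\end{align}
So \eqref{crit} is the inequality $\Phi_t(L)\leq0$.

\begin{defi}
A nonzero subobject $A$ of $\Om$ in $\B$ is {\em steep} if all the slopes in its Harder-Narasimhan filtration, as a sheaf, are greater than $1/4$.
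\end{defi}

The following reduction is of a standard type; see \cite{Ma,CLSY}.

\begin{lemma}\label{steep}
Assume that $t^2>\g-3/8$. If $A$ is a nonzero proper subobject of $\Om$ with $\Phi_t(A)\geq0$, then there is a steep proper subobject $A'\subset A$ with $\Phi_t(A')\geq\Phi_t(A)$.
\end{lemma}

\begin{proof}
By \eqref{bog}, a slope semistable sheaf $F$ satisfies $\Phi_t(F)\leq r(F)\,g(\mu(F))$, where
$$
g(\mu)=\frac{\mu^2}{2}+\Big(t^2+\g-\frac12\Big)\mu-\frac{t^2}{2}.
$$
The function $g$ is convex, $g(0)<0$, and $g(1/4)=(\g-\frac38-t^2)/4<0$. Hence $\Phi_t(F)<0$ if $0<\mu(F)\leq 1/4$.

Let $A'$ be the step of the Harder-Narasimhan filtration of $A$ which collects the slopes greater than $1/4$. The slopes of $A/A'$ lie in $(0,1/4]$. So $A/A'\in\T$, the sheaf $A'$ is a subobject of $A$ in $\B$, and $\Phi_t(A/A')<0$ unless $A'=A$. This gives both $A'\neq0$ and the inequality.
\end{proof}

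\section{Torsion quotients of the cotangent bundle}\label{torsion}

In this section and the next one, we put $a=0$ if $\Om$ is nef and $a=2$ otherwise. For a sheaf $G$ supported in dimension at most one, the Riemann-Roch formula reads
$$
\ch_2(G)=\chi(G)+\frac12K\cdot c_1(G).
$$

\begin{lemma}\label{curve}
Let $\G\subset X$ be an integral curve with $K\cdot\G\leq K^2$, and let $M$ be a quotient of $\Om|_\G$ of generic rank one. Then
$$
\ch_2(M)\geq-\frac12\G^2-a\,K\cdot\G .
$$
\end{lemma}

\begin{proof}
Since $\ch_2(\O_\G)=-\G^2/2$, we have to prove that $\chi(M)\geq\chi(\O_\G)-aK\cdot\G$. Dividing $M$ by its torsion does not increase $\chi(M)$, so we assume that $M$ is torsion-free on $\G$. Let $\nu:\widetilde\G\to\G$ be the normalization.

Suppose first that $\Om$ is nef. The line bundle $\widetilde M=\nu^\star M/{\rm torsion}$ is a quotient of $\nu^\star\Om$, so its degree is nonnegative. At a singular point of $\G$, a general germ of section of $M$ generates $\widetilde M$ at all the points above it. The length of $\nu_\star\widetilde M/M$ is therefore at most that of $\nu_\star\O_{\widetilde\G}/\O_\G$. Thus $\chi(M)\geq\deg\widetilde M+\chi(\O_\G)\geq\chi(\O_\G)$.

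In general we use the conormal sequence
$$
\O_\G(-\G)\fd\Om|_\G\fd\Omega_\G\fd0 .
$$
If the induced map $\O_\G(-\G)\to M$ is not zero, it is injective with cokernel of finite length, and $\chi(M)\geq\chi(\O_\G)-\G^2$. This suffices, since $\G^2\leq(K\cdot\G)^2/K^2\leq K\cdot\G$ by the Hodge index theorem.

If this map is zero, then $M=\Omega_\G/{\rm torsion}$. In the analytic topology, exterior differentiation gives an exact sequence of sheaves of vector spaces
$$
0\fd\C_\G\fd\O_\G\fd M\fd S\fd0 .
$$
Indeed, a germ of function whose differential is torsion is constant on each branch, hence constant. The sheaf $S$ is supported at the singular points, by the Poincar\'e lemma. Its stalks are finite dimensional, because a form on $\widetilde\G$ which vanishes to high order above a singular point has a primitive in the conductor. The topological Euler characteristic of an integral curve is at most $2$. Therefore
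$$
\chi(M)=\chi(\O_\G)-\chi_{\rm top}(\G)+\dim H^0(S)\geq\chi(\O_\G)-2\geq\chi(\O_\G)-2K\cdot\G .\qedhere
$$
\end{proof}

We now allow the support to be reducible and nonreduced.

\begin{prop}\label{tors}
Let $Q$ be a torsion quotient of $\Om$ with $q:=d(Q)\leq1$. Then
$$
h(Q)\geq-aq-\frac{q^2}{2}.
$$
\end{prop}

\begin{proof}
The local ring of $X$ at the generic point of an integral curve $\G$ is a discrete valuation ring. Over it, $Q$ is the sum of two cyclic modules, of lengths $m_\G\geq n_\G\geq0$. Put $D_1=\sum m_\G\G$ and $D_2=\sum n_\G\G$, so that $c_1(Q)=D_1+D_2$.

Choose effective divisors $0=E_0<E_1<\dots<E_N=D_1$, one of which is $D_2$, such that each $\G_j=E_j-E_{j-1}$ is an integral curve. Let $Q_j$ be the image of $\Om(-E_j)$ in $Q$. Then $Q_N$ has finite support, so $\ch_2(Q_N)\geq0$. The sheaf $Q_{j-1}/Q_j$ is a quotient of $\Om(-E_{j-1})|_{\G_j}$. Its generic rank is two if $E_j\leq D_2$, and one otherwise.

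In the first case it is the whole of $\Om(-E_{j-1})|_{\G_j}$, and
$$
\ch_2(Q_{j-1}/Q_j)=K\cdot\G_j-2E_{j-1}\cdot\G_j-\G_j^2\geq-(E_j^2-E_{j-1}^2).
$$
In the second case Lemma~\ref{curve} applies, since $K\cdot\G_j\leq qK^2\leq K^2$, and gives
$$
\ch_2(Q_{j-1}/Q_j)\geq-E_{j-1}\cdot\G_j-\frac12\G_j^2-aK\cdot\G_j=-\frac12(E_j^2-E_{j-1}^2)-aK\cdot\G_j .
$$
Adding these inequalities, we get
$$
\ch_2(Q)\geq-\frac12(D_1^2+D_2^2)-a\,K\cdot(D_1-D_2).
$$
Now $K\cdot(D_1-D_2)\leq qK^2$, and by the Hodge index theorem
$$
D_1^2+D_2^2\leq\frac{(K\cdot D_1)^2+(K\cdot D_2)^2}{K^2}\leq q^2K^2.\qedhere
$$
\end{proof}

Torsion quotients can really destabilize. Suppose that $\g<1$, which forces $K^2>2$, and that $X$ contains a smooth rational curve $\G$ with $K\cdot\G=1$. The kernel $A$ of $\Om\to\Omega_\G$ belongs to $\T$, because its slopes are at least $\frac12-1/K^2$. Moreover $K^2\Phi_t(A)=1-\g-t^2$. So $\Om$ is unstable for $t^2<1-\g$.

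\section{Proof of the main result}\label{proof}

We first establish the criterion, in the following form.

\begin{theo}\label{main}
Let $t>t_X$. Then $\Om$ is $\sigma_t$-semistable (resp. $\sigma_t$-stable) if and only if $\Phi_t(L)\leq0$ (resp. $\Phi_t(L)<0$) for every invertible subsheaf $L\subset\Om$ with $K\cdot L>0$. Any two such subsheaves on which $\Phi_t$ is positive have the same saturation in $\Om$.
\end{theo}

The four particular cases stated in the introduction, and the examples, are treated in Subsection~\ref{lines}.

\subsection{Subobjects of higher rank}\label{higher}

Let $\varphi:A\to\Om$ be a steep subobject, and write $r=r(A)$ and $d=d(A)$. By \eqref{sub} we have $r/4<d\leq1$, so that $r\leq3$. Any quotient sheaf $G$ of $A$ satisfies $d(G)\geq r(G)/4$. Hence
\begin{equation}\label{subA}
d(A')\leq d-\frac{r-r(A')}{4}\qquad\mbox{for every subsheaf } A'\subset A.
\end{equation}

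If $r=2$, then $\varphi$ is injective. Otherwise, since $\ker\varphi\in\F$ and the image of $\varphi$ is a subsheaf of $\Om$ of rank at most one, we would have $d\leq1/2$.

The next lemma extends to steep subobjects the inequality that Miyaoka \cite{Mi2} proved for subsheaves of rank two of $\Om$.

\begin{lemma}\label{higgs}
If $A$ is steep and $r\geq2$, then $h(A)\leq\dfrac{d^2}{2(r+1)}$.
\end{lemma}

\begin{proof}
On $E=A\oplus\O_X$, let $\theta$ be the Higgs field which vanishes on $\O_X$ and sends $A$ to $\O_X\otimes\Om$ by $\varphi$. In view of \eqref{bog}, it is enough to show that $(E,\theta)$ is semistable. Its slope is $d/(r+1)>0$.

Let $G\subset E$ be a nonzero $\theta$-invariant subsheaf, and let $A'$ be its projection to $A$, of rank $r'$. We have $\theta(G)\subset(G\cap\O_X)\otimes\Om$. If $G\cap\O_X=0$, then $G\simeq A'\subset\ker\varphi$, and $\mu(G)\leq0$. Otherwise $r(G)=r'+1$ and $d(G)\leq d(A')$, and it remains to check that
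$$
d(A')\leq\frac{r'+1}{r+1}\,d .
$$
This is clear if $r'=0$ or $r'=r$. If $r=3$, it follows from \eqref{subA} and $d\leq1$:
$$
d(A')\leq d-\frac{3-r'}{4}\,d=\frac{r'+1}{4}\,d .
$$
Finally, let $r=2$ and $r'=1$. If $d\leq3/4$, then \eqref{subA} gives $d(A')\leq d-\frac14\leq\frac23d$. If $d\geq3/4$, then $A'$ is a subsheaf of the semistable bundle $\Om$, and $d(A')\leq\frac12\leq\frac23d$.
\end{proof}

\begin{prop}\label{rank}
Let $t>t_X$. Every steep proper subobject $A$ of $\Om$ of rank at least two satisfies $\Phi_t(A)<0$.
\end{prop}

\begin{proof}
In each of the three cases of the definition of $t_X$ we have $t^2>2\g-3/4$.

Assume first that $r=3$. By Lemma~\ref{higgs},
$$
\Phi_t(A)\leq\frac{d^2}{8}+\Big(t^2+\g-\frac12\Big)d-\frac{3t^2}{2}.
$$
The right-hand side is a convex function of $d\in[0,1]$. It is negative at $d=0$, and at $d=1$ it equals $\g-\frac38-\frac{t^2}{2}<0$.

Assume now that $r=2$. Then $A$ is a subsheaf of $\Om$, and $Q=\Om/A$ is a nonzero torsion sheaf with $\Phi_t(Q)=-\Phi_t(A)$. Put $q=d(Q)=1-d<1/2$. If $q=0$, then $Q$ has finite length and $\Phi_t(Q)=h(Q)>0$. So let $q>0$, and suppose by contradiction that $\Phi_t(A)\geq0$. Lemma~\ref{higgs} gives
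$$
0\leq\Phi_t(A)\leq d\Big(\frac d6+\g-\frac12\Big)-t^2q .
$$
Hence $d>3-6\g$, that is, $q<6\g-2$. If $\g=1/3$, this is already absurd.

Let $\g>1/3$, so that $t^2>a+1/3$. We have
$$
\frac q2<\min\Big\{\frac14,\ 3\g-1\Big\}\leq\g-\frac16 ,
$$
as one sees by separating the cases $\g\geq5/12$ and $\g\leq5/12$. By Proposition~\ref{tors},
$$
\Phi_t(Q)\geq q\Big(t^2+\g-\frac12-a-\frac q2\Big)>q\Big(t^2-a-\frac13\Big)>0 .
$$
This contradicts $\Phi_t(A)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary, since the sheaves $L$ are proper subobjects of $\Om$.

Conversely, let $A$ be a nonzero proper subobject with $\Phi_t(A)\geq0$. The inequalities $t^2>0$ and $t^2>2\g-3/4$ imply $t^2>\g-3/8$. By Lemma~\ref{steep}, there is a steep proper subobject $A'$ with $\Phi_t(A')\geq\Phi_t(A)$. By Proposition~\ref{rank}, it has rank one. The map $A'\to\Om$ is not zero, since its kernel is in $\F$, and so it is injective. It extends to the double dual $L$ of $A'$. This is an invertible subsheaf of $\Om$ with $K\cdot L>0$, and $\Phi_t(L)\geq\Phi_t(A')\geq\Phi_t(A)$. Both equivalences follow.

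Finally, let $L$ and $L'$ be two such subsheaves on which $\Phi_t$ is positive. They are steep, by Lemma~\ref{steep} and its proof. If their saturations were different, then $L\oplus L'$ would be a subsheaf of $\Om$, and a steep subobject of rank two with $\Phi_t(L\oplus L')>0$. It would be proper, since $\Phi_t(\Om)=0$. This is excluded by Proposition~\ref{rank}.
\end{proof}

\subsection{Destabilizing line bundles}\label{lines}

Let $L\subset\Om$ be invertible, with $K\cdot L>0$. We know that $L^2\leq0$ and $K^2-2K\cdot L\geq0$. In particular $\Phi_t(L)$ is a nonincreasing function of $t$, and \eqref{line2} gives
\begin{equation}\label{line3}
2K^2\,\Phi_t(L)\leq(2\g-1)\,K\cdot L-t^2\,(K^2-2K\cdot L).
\end{equation}

\begin{proof}[Proof of the particular cases (1)--(4)]
By \eqref{line3}, we have $\Phi_t(L)\leq0$ if $\g\leq1/2$, and $\Phi_t(L)<0$ if $\g<1/2$. For $\g\leq 1/2$ we also have $t_X^2\leq7/3$, and $t_X=0$ for a ball quotient. This proves (1) and (2).

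Suppose that $\Om$ is nef. Let $p:\P(\Om)\to X$ be the bundle of rank one quotients, and let $\xi$ be its tautological class, which is nef. From $\xi^3=K^2-c_2\geq0$ we get $\g\leq1$, hence $t_X^2\leq5/4$. The class $\xi-p^\star L$ is effective, so that
$$
0\leq\xi^2\cdot(\xi-p^\star L)=K^2-c_2-K\cdot L .
$$
Therefore $c_2(\Om\otimes L^{-1})\leq K^2-2K\cdot L$, and \eqref{crit} holds as soon as $t^2+\g\geq1$. This proves (3).

If $X$ has Picard number one, then $K\cdot L>0$ implies $L^2>0$. So there is no $L$ to consider, and (4) follows.
\end{proof}

We also get a bound valid on every surface, with no Gieseker semistability assumption. If $K^2=2K\cdot L$, then $L$ is a direct summand of the polystable bundle $\Om$. In this case $c_2(\Om\otimes L^{-1})=0$, and $\Phi_t(L)=0$ for all $t$. Otherwise $K^2-2K\cdot L\geq1$, and \eqref{line3} shows that $\Phi_t(L)\leq0$ for $t^2\geq(\g-\frac12)(K^2-1)$. Thus $\Om$ is $\sigma_t$-semistable whenever
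$$
t^2>\max\Big\{t_X^2,\ \Big(\g-\frac12\Big)(K^2-1)\Big\}.
$$

We conclude with a class of surfaces for which the answer can be given on the whole ray $t>0$. Let $\pi:X\to B$ be a fibration with connected and reduced fibres, onto a curve of genus $b\geq2$. Since $K$ is ample, the fibration is relatively minimal and its fibres have genus $g\geq2$. Put
$$
K_\pi^2=K^2-8(g-1)(b-1),\qquad e_\pi=c_2-4(g-1)(b-1).
$$
Xiao's slope inequality \cite{Xi} states that $K_\pi^2\geq\frac{4(g-1)}{g}\cdot\frac{K_\pi^2+e_\pi}{12}$. It implies that $e_\pi\leq5K_\pi^2$.

\begin{prop}\label{fib}
For $t^2\geq5-\g$ and $t>t_X$, no subsheaf of $\pi^\star K_B$ violates \eqref{crit}. If $e_\pi>(t_X^2+\g)K_\pi^2$, then, for every $t>0$, the bundle $\Om$ is $\sigma_t$-semistable if and only if
$$
t^2\geq\frac{e_\pi}{K_\pi^2}-\g .
$$
\end{prop}

\begin{proof}
The subsheaf $N=\pi^\star K_B$ is saturated in $\Om$, because ${\rm d}\pi$ vanishes at finitely many points only. We have $N^2=0$ and $K\cdot N=4(g-1)(b-1)>0$. By \eqref{line1},
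$$
2K^2\,\Phi_t(N)=e_\pi-(t^2+\g)K_\pi^2 .
$$
If $\g=1/3$, then $\Phi_t(N)<0$ for all $t>0$, so $e_\pi\leq\g K_\pi^2$, and both assertions follow from case (1) of the theorem. Let then $\g>1/3$ and $t>t_X$. The right-hand side of \eqref{line3} is an increasing function of $K\cdot L$, since $2\g-1+2t^2>0$, and \eqref{line3} is an equality for $N$. Hence
\begin{equation}\label{worst}
\Phi_t(L)\leq\Phi_t(N)\qquad\mbox{for every invertible } L\subset N\mbox{ with }K\cdot L>0 .
\end{equation}
Together with $e_\pi\leq5K_\pi^2$, this proves the first assertion.

Assume that $e_\pi>(t_X^2+\g)K_\pi^2$. Then $K_\pi^2>0$, and the number $t_1>0$ defined by $t_1^2=e_\pi/K_\pi^2-\g$ is greater than $t_X$. For $t<t_1$, the subobject $N$ destabilizes $\Om$.

Let $t\geq t_1$, and suppose that $\Phi_t(L)>0$ for some invertible $L\subset\Om$ with $K\cdot L>0$. For $t_X<t'<t_1$, the function $\Phi_{t'}$ is positive on both $L$ and $N$. So $L\subset N$, by Theorem~\ref{main}. Then \eqref{worst} gives $\Phi_t(L)\leq\Phi_t(N)\leq0$, a contradiction. By Theorem~\ref{main} again, $\Om$ is $\sigma_t$-semistable.
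\end{proof}

Here are the examples announced in the introduction. Let $B$ be a hyperelliptic curve of genus $b\geq4$, and let $H$ be the line bundle of degree two defining its hyperelliptic pencil. Let $X$ be the double cover of $\P^1\times B$ defined by the line bundle $\O(3)\boxtimes H$ and a general section of its square. The branch curve is smooth and irreducible, by Bertini's theorem. Hence $X$ is smooth, and $\pi:X\to B$ is a fibration of genus two with reduced fibres. The canonical bundle of $X$ is the pull-back of $\O(1)\boxtimes(K_B\otimes H)$, and is therefore ample. The usual formulas for double covers give
$$
K^2=8b,\qquad\chi(\O_X)=b+3,\qquad c_2=4b+36,\qquad K_\pi^2=8,\qquad e_\pi=40 .
$$
Thus $\g=(b+9)/2b$, and for $b\geq4$ we have
$$
\frac{e_\pi}{K_\pi^2}-\g=\frac{9(b-1)}{2b}>\max\Big\{\frac14+\frac9b,\ \frac73\Big\}\geq t_X^2 .
$$
By Proposition~\ref{fib}, the cotangent bundle of $X$ is $\sigma_t$-semistable exactly for $t^2\geq9(b-1)/2b$. As $b$ grows, this threshold and the ratio $\frac12-\g=-9/2b$ increase together.

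\end{document}
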